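\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{CS}{Castelnuovo-Severi inequality}

\theoremstyle{definition}
\newtheorem*{definitionwon}{Definition}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title[Short Proofs for Pencils on Triple Covers]{Short Proofs for
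Base-Point-Free Pencils on Triple Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f : X \to Y$ be a triple covering of smooth curves. Extending
Maroni's work on trigonal curves, Shin proved three theorems on the
degrees of those morphisms $X \to \PP^1$ that do not come from $Y$. We
give short proofs of all three, using only textbook facts on curves and
ruled surfaces. The two existence theorems are obtained under weaker
hypotheses on the genera and for a wider range of degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $f : X \to Y$ be a triple covering, where $X$ and $Y$ are
irreducible smooth projective curves of genera $g_x$ and $g_y$, and put
\begin{equation*}
b = g_x - 3g_y + 2.
\end{equation*}
Each base-point-free pencil on $Y$ pulls back to one on $X$. In which
degrees does $X$ carry any others?

\begin{definitionwon}
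Following \cite{Shin}, we call a morphism $X \to \PP^1$
\emph{nontrivial} when it does not factor through $f$.
\end{definitionwon}

Small degrees are excluded by a classical result.

\begin{CS}[{cf.~\cite[p.\,366]{ACGH}}]
A nontrivial morphism has degree at least $b/2$.
\end{CS}

\begin{question}\label{question:given-cover}
For a given covering $f$, which integers $d \ge b/2$ are degrees of
nontrivial morphisms?
\end{question}

For $g_y = 0$ the answer is due to Maroni \cite{Maroni};
cf.~\cite{Martens-Schreyer}. Kato, Keem and Ohbuchi
\cite[Theorem~A]{KKO} obtained all $d \ge g_x - [(3g_y+1)/2] - 1$ when
$Y$ is general and $g_x$ is large. For arbitrary $Y$, the first two main
theorems of Shin \cite{Shin} answer the question up to an interval of
length $4g_y$. Let $\cE^{\vee} = f_{\ast}\cO_X/\cO_Y$ be the
Tschirnhausen module of $f$, and write $e$ for the $e$-invariant of
$\PP(\cE)$. Shin showed that every $d \ge (b + \abs{e})/2 + 4g_y$ occurs
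if $g_x \ge 9g_y + 4$, and that no $d < (b + \abs{e})/2$ ever occurs.

The purpose of this paper is to give simpler proofs of Shin's main
theorems. We prove the first in a stronger form, and the second as he
stated it.

\begin{maintheorem}[Theorem~\ref{theorem:existence}]\label{main:A}
Every integer
\begin{equation*}
d \ge \max \left\{ \frac{b+e}{2} + 2g_y,\ \ \frac{b-e}{2} + 4g_y,\ \
6g_y + 2 \right\}
\end{equation*}
is the degree of a nontrivial morphism $X \to \PP^1$. In particular, if
$g_x \ge 7g_y + 1$, then so is every integer
\begin{equation*}
d \ge \frac{g_x - 3g_y + 2}{2} + \frac{\abs{e}}{2} + 4g_y.
\end{equation*}
\end{maintheorem}

\begin{maintheorem}[Theorem~\ref{theorem:lower-bound}]\label{main:B}
The degree $d$ of any nontrivial morphism $X \to \PP^1$ satisfies
\begin{equation*}
d \ge \frac{g_x - 3g_y + 2}{2} + \frac{\abs{e}}{2}.
\end{equation*}
\end{maintheorem}

A given covering may therefore miss the degrees just above $b/2$. One can
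still hope to reach them by letting the covering vary.

\begin{question}\label{question:some-cover}
Given $Y$, $g_x$ and $d \ge b/2$, does some triple cover of $Y$ of genus
$g_x$ carry a nontrivial morphism of degree $d$?
\end{question}

The analogue for double covers is treated in \cite{BKP} and
\cite{Fuentes}. For triple covers, the cyclic examples of
\cite[Example~3.3]{KKO} give the degrees $d \le b$ with
$d \equiv 2g_x - 2 \pmod{3}$ when $g_x \ge 7g_y - 4$. Another bounded
range of degrees is obtained in \cite{BKS}. The third main theorem of
\cite{Shin} assumes $g_y \ge 1$ and $g_x \ge 37g_y - 2$. It gives all
$d \ge b/2 + g_y$, and all $d \ge b/2 + (g_y+3)/2$ if $g_y \ge 5$. Both
of its assertions are contained in the following statement, in which the
bound on $d$ is best possible.

\begin{maintheorem}[Theorem~\ref{theorem:covers}]\label{main:C}
If $g_y \ge 1$ and $g_x \ge 7g_y + 1$, then for each integer
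\begin{equation*}
d \ge \frac{g_x - 3g_y + 2}{2}
\end{equation*}
some cyclic triple cover of $Y$ of genus $g_x$ carries a nontrivial
morphism of degree $d$.
\end{maintheorem}

Section~\ref{section:pencils} contains the proofs of Main
Theorems~\ref{main:A} and \ref{main:B}, and Section~\ref{section:covers}
that of Main Theorem~\ref{main:C}. The three proofs are independent of
one another, and no result of \cite{Shin} is used.

\subsubsection*{Ideas of proofs}

The proof of Main Theorem~\ref{main:A} in \cite{Shin} bounds $e$, studies
the series $\abs{K_X - f^{\ast}A}$, and subtracts general points from
them by a lemma of \cite{CKM}. The degrees close to $g_x$ need a further
result of \cite{BKP} on the varieties $W^1_d$. We instead write down a
pencil on $\PP(\cE)$ whose base points on $X$ are prescribed. They are
placed on a minimal section and on some fibers, and the pencil exists
because a divisor of degree at least $2g_y$ on $Y$ is nonspecial and
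base-point-free. This one construction yields all the degrees.

Cutting out pencils by unisecant curves on a ruled surface is an old
idea; see \cite{Martens-Schreyer} and, for double covers,
\cite[\S3]{Fuentes}. The closest precedent for our construction is
\cite[\S4, Step~3]{Shin}, where the degree is adjusted by choosing
centers of elementary transformations on or off $X$, for specially
constructed covers with decomposable $\cE$. The new point here is to
extend a section of a line bundle from the reducible curve just
described, which works for every cover.

For Main Theorem~\ref{main:B}, the argument of \cite{Shin} resolves the
image of $X$ in $Y \times \PP^1$ by elementary transformations, follows
the $e$-invariant through the process, and identifies the resulting
surface by a uniqueness theorem of \cite{Casnati-Ekedahl}. We use only
that $1$, $h$, $h^{-1}$ are linearly independent over $\CC(Y)$ when $h$
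is nontrivial. Up to scaling, this is the classical basis of the ring of
a binary cubic form \cite{Delone-Faddeev}. Bounding a Tschirnhausen
module by exhibiting independent elements is also a familiar method for
covers of $\PP^1$; cf.~\cite{Vakil-Vemulapalli}.

For Main Theorem~\ref{main:C}, the covers of \cite{Shin} are smooth
trisections through an assigned configuration of points on a ruled
surface. We return to cyclic covers, as in \cite[\S3]{KKO}, and adjoin
the cube root of a function of degree $d$ on $Y$. Allowing its zeros and
poles to have any orders prime to $3$ removes both the congruence and the
upper bound on $d$.

\subsection{Preliminaries}\label{subsection:preliminaries}

We recall the embedding of a triple cover into a ruled surface and
compute two intersection numbers.

\subsubsection{Triple coverings}

The bundle $\cE$ has rank two, and Riemann-Roch applied to
$\chi(\cE^{\vee}) = \chi(\cO_X) - \chi(\cO_Y)$ gives $\deg \cE = b$. Let
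$W = \PP(\cE)$, with projection $\pi : W \to Y$, and let
$\omega = \omega_X \otimes f^{\ast}\omega_Y^{-1}$, a line bundle of
degree $2b$. The next lemma is standard; cf.~\cite{Miranda} and
\cite[Theorem~2.1]{Casnati-Ekedahl}. We include a proof for completeness.

\begin{lemma}\label{lemma:embedding}
The curve $X$ embeds in $W$ over $Y$, with $\cO_W(1)|_X \cong \omega$.
\end{lemma}

\begin{proof}
By duality for finite morphisms \cite[III, Ex.~6.10 and
7.2]{Hartshorne}, we have $f_{\ast}\omega \cong (f_{\ast}\cO_X)^{\vee}$
as $f_{\ast}\cO_X$-modules, and $\cE$ is the subbundle of functionals
vanishing at $1$. Let $\operatorname{Spec} R$ be the fiber of $f$ over a
point $y$, and let $\Gamma$ be a subscheme of it of length $1$ or $2$,
with ideal $I \neq 0$. Pick $a \in I$ and $\lambda \in R^{\vee}$ with
$\lambda(a) \neq 0$. Then $a\lambda$ lies in $IR^{\vee}$ but not in the
hyperplane $\cE|_y \subset R^{\vee}$. Hence $\cE|_y$ surjects onto
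$R^{\vee}/IR^{\vee} = H^0(\omega|_{\Gamma})$.

Length $1$ shows that $f^{\ast}\cE \to \omega$ is surjective, so it
defines a morphism $X \to W$ over $Y$. Length $2$ shows that this
morphism separates those points and tangent vectors which $f$ does not.
\end{proof}

\subsubsection{The minimal section}

Fix a line subbundle $\cN \subset \cE$ of maximal degree $n$, and put
$q = \deg(\cE/\cN) = b - n$. By the definition of the $e$-invariant,
$e = n - q$. Thus
\begin{equation}\label{equation:n-and-q}
n = \frac{b+e}{2}, \qquad q = \frac{b-e}{2}, \qquad
\max\{n, q\} = \frac{b + \abs{e}}{2}.
\end{equation}
Let $S \subset W$ be the section given by $\cE \to \cE/\cN$. Then
$\cO_W(S) \cong \cO_W(1) \otimes \pi^{\ast}\cN^{-1}$ by
\cite[V, 2.6]{Hartshorne}. Restricting to $S$ and to $X$, we find
\begin{equation}\label{equation:intersections}
S^2 = q - n, \qquad S.X = 2b - 3n = 2q - n \ge 0,
\end{equation}
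where the inequality holds because $S$ and $X$ are distinct irreducible
curves.

\subsubsection{Notations and conventions}

We work over $\CC$; any algebraically closed field of characteristic zero
would do. Projective bundles parametrize quotients, as in
\cite{Hartshorne}, and intersections of subschemes of $W$ are
scheme-theoretic. Recall that if $A$ is a divisor on $Y$ with
$\deg A \ge 2g_y$, then $\abs{A}$ is base-point-free and
\begin{equation}\label{equation:vanishing}
H^1(W, \pi^{\ast}A) = H^1(Y, A) = 0;
\end{equation}
see \cite[IV, 1.3.4 and 3.2; V, 2.4]{Hartshorne}.

\section{Pencils on a given triple cover}\label{section:pencils}

Throughout this section $f : X \to Y$ is an arbitrary triple covering,
and the notation is that of \S\ref{subsection:preliminaries}.

\subsection{Construction of nontrivial morphisms}

All the morphisms in Main Theorem~\ref{main:A} come from the following
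proposition.

\begin{proposition}\label{proposition:construction}
Let $u$, $v$, $w$ be nonnegative integers such that
\begin{equation*}
u \le 2q - n, \qquad w \ge 2g_y, \qquad u + v + w \ge q.
\end{equation*}
Then $X$ carries a nontrivial morphism of degree $u + 2v + 3w$.
\end{proposition}

\begin{proof}
\emph{Step 1: the base points.} By \eqref{equation:intersections},
$Z = X \cap S$ is an effective divisor of degree $2q - n$ on $S$. Choose
effective divisors $C_1$ and $C_2$ on $S$, with $C_1 \le Z$ and $C_2$
disjoint from $Z$, such that
\begin{equation*}
\deg C_1 = 2q - n - u, \qquad \deg C_2 = u + v + w - q.
\end{equation*}
Choose distinct fibers $F_1, \dotsc, F_v$ of $\pi$ which miss $Z + C_2$,
and a point $P_i \in X \cap F_i$ on each. As $F_i$ misses $Z$, we have
$P_i \notin S$. Put
\begin{equation*}
\Delta = S + F_1 + \dotsb + F_v.
\end{equation*}
Now $\deg(C_1 + C_2) = q - n + v + w = \Delta.S + w$, and $\pi$ maps $S$
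isomorphically onto $Y$. So there is a divisor $A$ of degree $w$ on $Y$
such that $\cL = \cO_W(\Delta + \pi^{\ast}A)$ restricts to
$\cO_S(C_1 + C_2)$ on $S$. On every fiber of $\pi$, the bundle $\cL$ has
degree one.

\smallskip
\emph{Step 2: the pencil.} Take a section of $\cL|_S$ with divisor
$C_1 + C_2$ and, for each $i$, a section of $\cL|_{F_i}$ with divisor
$P_i$. None of them vanishes at a node of $\Delta$. After rescaling those
on the $F_i$, they therefore glue to a section of $\cL|_{\Delta}$. By
\eqref{equation:vanishing} and the exact sequence
\begin{equation*}
0 \to \cO_W(\pi^{\ast}A) \to \cL \to \cL|_{\Delta} \to 0,
\end{equation*}
this section extends to some $t \in H^0(W, \cL)$. The divisor $T$ of $t$
satisfies
\begin{equation}\label{equation:T-cap-Delta}
T \cap \Delta = C_1 \sqcup C_2 \sqcup \{P_1, \dotsc, P_v\}.
\end{equation}

Since $T$ has degree one on the fibers and $X$ has degree three, $X$ is
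not a component of $T$. Hence $X \cap T$ is finite. As $\abs{A}$ is
base-point-free, we may take $A$ to be effective and disjoint from
$\pi(X \cap T)$. Let $s \in H^0(W, \cL)$ have divisor
$\Delta + \pi^{\ast}A$, and let $h : X \to \PP^1$ be the morphism defined
by the rational function $(t/s)|_X$.

On a general fiber $F$, the section $s$ vanishes only at $F \cap S$, and
$t$ does not vanish there. So $t/s$ maps $F$ isomorphically onto $\PP^1$,
and $h$ separates the three points of $X \cap F$. Thus $h$ is nontrivial.

\smallskip
\emph{Step 3: the degree.} The common zero divisor of $s|_X$ and $t|_X$
is the scheme
\begin{equation*}
X \cap T \cap (\Delta + \pi^{\ast}A) = X \cap T \cap \Delta
= C_1 \sqcup \{P_1, \dotsc, P_v\}.
\end{equation*}
The first equality holds because $\pi^{\ast}A$ misses $X \cap T$. The
second follows from \eqref{equation:T-cap-Delta}, since $C_1$ and the
$P_i$ are subschemes of $X$ while $C_2$ misses $X$. This scheme has
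length $2q - n - u + v$, and $\deg \cL|_X = 2q - n + 3v + 3w$. The degree
of $h$ is the difference, namely $u + 2v + 3w$.
\end{proof}

It remains to choose $u$, $v$ and $w$. By \eqref{equation:n-and-q}, the
following is Main Theorem~\ref{main:A}.

\begin{theorem}\label{theorem:existence}
Every integer $d \ge \max\{n + 2g_y,\ q + 4g_y,\ 6g_y + 2\}$ is the
degree of a nontrivial morphism $X \to \PP^1$. In particular, if
$g_x \ge 7g_y + 1$, then so is every integer
$d \ge (b + \abs{e})/2 + 4g_y$.
\end{theorem}

\begin{proof}
If $d \le 2q + 2g_y$, put
\begin{equation*}
u = 2q + 2g_y - d, \qquad v = d - q - 4g_y, \qquad w = 2g_y.
\end{equation*}
These integers are nonnegative, their sum is $q$, and $u \le 2q - n$
because $d \ge n + 2g_y$.

If $d \ge 2q + 2g_y + 1$, let $w \in \{2g_y, 2g_y + 1\}$ have the parity
of $d$, and put
\begin{equation*}
u = 0, \qquad v = (d - 3w)/2.
\end{equation*}
The integer $v$ is nonnegative because $d - 3w \ge -1$. Moreover
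$v + w = (d - w)/2 \ge q$, and $u \le 2q - n$ by
\eqref{equation:intersections}.

In both cases $u + 2v + 3w = d$, and
Proposition~\ref{proposition:construction} gives the first assertion. If
$g_x \ge 7g_y + 1$, then $n + q = b \ge 4g_y + 3$, so
$\max\{n, q\} \ge 2g_y + 2$. The first assertion then applies to every
$d \ge \max\{n, q\} + 4g_y$, which proves the second.
\end{proof}

\subsection{The refined Castelnuovo-Severi inequality}

The lower bound requires neither the ruled surface nor
Lemma~\ref{lemma:embedding}.

\begin{theorem}\label{theorem:lower-bound}
If $h : X \to \PP^1$ is a nontrivial morphism of degree $d$, then
$d \ge \max\{n, q\} = (b + \abs{e})/2$.
\end{theorem}

\begin{proof}
Regard $h$ as an element of $\CC(X) \setminus \CC(Y)$. It has degree
three over $\CC(Y)$, so $1$, $h$, $h^{-1}$ form a basis of $\CC(X)$ over
$\CC(Y)$. Let $D_1$ and $D_2$ be the images under $f_{\ast}$ of the pole
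divisors of $h$ and $h^{-1}$. Both have degree $d$. Since
$D \le f^{\ast}f_{\ast}D$ for every effective divisor $D$ on $X$, we get
a homomorphism
\begin{equation*}
\cO_Y(-D_1) \oplus \cO_Y(-D_2) \to f_{\ast}\cO_X/\cO_Y = \cE^{\vee},
\qquad (a_1, a_2) \mapsto a_1 h + a_2 h^{-1}.
\end{equation*}
It is an isomorphism at the generic point, and hence so is its dual
\begin{equation*}
\cE \to \cO_Y(D_1) \oplus \cO_Y(D_2).
\end{equation*}
One of the two maps $\cN \to \cO_Y(D_i)$ is therefore nonzero, so
$n \le d$. The kernel of $\cE \to \cO_Y(D_1)$ is a line subbundle of
degree at least $b - d$, so $b - d \le n$, that is, $q \le d$.
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}[(a)]
\item If $g_y = 0$ and $g_x \ge 1$, Theorems~\ref{theorem:existence} and
\ref{theorem:lower-bound} show that the degrees of nontrivial morphisms
are exactly the integers $d \ge \max\{n, q\}$. This recovers Maroni's
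theorem.

\item If $d = n$ in Theorem~\ref{theorem:lower-bound}, a nonzero map
$\cN \to \cO_Y(D_i)$ is an isomorphism, so $\cN$ is a direct summand of
$\cE$. This recovers \cite[Proposition~3.2]{Shin}: for $e \ge 0$, the
lower bound can be attained only if $\cE$ is decomposable.
\end{enumerate}
\end{remarks}

\section{Triple covers with a pencil of given degree}\label{section:covers}

We now fix only the curve $Y$ and turn to
Question~\ref{question:some-cover}.

\begin{theorem}\label{theorem:covers}
Let $Y$ have genus $g_y \ge 1$, and let $g_x$ and $d$ be integers with
$g_x \ge 7g_y + 1$ and $d \ge b/2$, where $b = g_x - 3g_y + 2$. Then $Y$
has an irreducible smooth cyclic triple cover $X$ of genus $g_x$ which
carries a nontrivial morphism of degree $d$.
\end{theorem}

\begin{proof}
\emph{Step 1: a function on $Y$.} For $2 \le r \le d$, we can write $d$
as a sum of $r$ positive integers prime to $3$, the first $r - 2$ of
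which equal $1$. Indeed, take the last two to be $1$ and $d - r + 1$ or,
if $3$ divides $d - r + 1$, take them to be $2$ and $d - r$.

Put $r_0 = \lceil b/2 \rceil$ and $r_{\infty} = \lfloor b/2 \rfloor$.
Since $b \ge 4g_y + 3$, we have $2 \le r_{\infty} \le r_0 \le d$ and
$r_0 - 2 \ge 2g_y$. Choose an effective divisor $D$ of degree $d$ on $Y$
supported at exactly $r_{\infty}$ points, with all multiplicities prime
to $3$. Write $d = (r_0 - 2) + \alpha + \beta$ with $\alpha, \beta > 0$
prime to $3$, and choose distinct points $P$, $Q$ outside $D$.

The series $\abs{D - \alpha P - \beta Q}$ has degree $r_0 - 2 \ge 2g_y$,
so it is base-point-free. By Bertini's theorem
\cite[III, 10.9]{Hartshorne}, a general member $G$ is reduced, and it
avoids $P$, $Q$ and $D$. Let $\varphi \in \CC(Y)$ have divisor
\begin{equation*}
G + \alpha P + \beta Q - D.
\end{equation*}
Then $\varphi$ has degree $d$, it has exactly $r_0 + r_{\infty} = b$
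distinct zeros and poles, and their orders are all prime to $3$.

\smallskip
\emph{Step 2: its cube root.} Because of these orders, $\varphi$ is not a
cube. Let $f : X \to Y$ be the cyclic triple covering with
$\CC(X) = \CC(Y)(h)$, where $h^3 = \varphi$. It is totally ramified over
the $b$ zeros and poles of $\varphi$, and unramified elsewhere. By the
Riemann-Hurwitz formula, $X$ has genus $3g_y - 2 + b = g_x$. The morphism
$h : X \to \PP^1$ is nontrivial since $h \notin \CC(Y)$, and it has
degree $d$ since $3 \deg h = \deg(\varphi \circ f) = 3d$.
\end{proof}

\end{document}
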